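\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section} \numberwithin{equation}{section}

\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}

\begin{document}

\title[Semistability of Frobenius direct images]{A criterion for
semistability of direct images under Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
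Let $X$ be a polarized smooth projective variety in characteristic
$p>0$, with Frobenius morphism $F$. We prove that $F_*$ preserves
semistability if and only if no Frobenius pull-back of $\Omega^1_X$
has a quotient of negative degree. This follows from a lower and an
upper bound for the instability created by $F_*$, which hold for
every $X$ (Theorem \ref{main}) and are both attained for every $p$.
The analogous criterion for stability is true for surfaces (Theorem
\ref{surfaces}) and false for threefolds (Theorem \ref{threefolds}).
We also characterize the finite morphisms of smooth projective
varieties whose direct image preserves semistability (Theorem
\ref{finite}).
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a
smooth projective variety $X$ of dimension $n$ over $k$, and an ample
divisor $H$ on $X$. Let $F$ be the Frobenius morphism. We say that
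$F_*$ \emph{preserves (semi)stability} if $F_*W$ is slope
(semi)stable for every slope (semi)stable torsion free sheaf $W$. On
a curve of genus $g\ge2$, Sun \cite{S1} proved that $F_*$ preserves
stability. The case of line bundles is due to Lange and Pauly
\cite{LP}, and semistability was obtained independently by Mehta and
Pauly \cite{MP}.

For $n>1$, the results in the literature are sufficient conditions
and upper bounds. If $K_X\cdot H^{n-1}\ge0$, Sun \cite{S2} bounds the
instability of $F_*W$ by the instabilities of the sheaves
$W\otimes{\rm T}^\ell(\Omega^1_X)$, where ${\rm T}^\ell$ is the
truncated symmetric power. Li and Yu \cite{LY} deduce that $F_*W$ is
semistable if moreover $W$ and $\Omega^1_X$ are strongly semistable.
On a surface with $\Omega^1_X$ semistable of positive slope, line
bundles are treated in \cite{KS} and \cite{S3}, and Liu and Zhou
\cite{LZ} treat bundles of rank $r$ when $p\ge r(r-1)^2+1$.

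The first result of this paper is a necessary and sufficient
condition. Let $d_1\le\cdots\le d_n$ be the Harder-Narasimhan slopes
of $F^{e*}\Omega^1_X$ for $e\gg0$, divided by $p^e$ and counted with
multiplicity. Thus $d_1$ is Langer's invariant
$L_{\min}(\Omega^1_X)$. We prove
$$F_*\ \text{preserves semistability}\iff d_1\ge0.$$
More precisely, put
$$\delta(X)=\sup_{W\ {\rm semistable}}
\bigl(\mu_{\max}(F_*W)-\mu(F_*W)\bigr),$$
and let $\tau_r=-(d_1+\cdots+d_r)$, with $\tau_0=0$. With no
assumption on $X$ or $p$, we have (cf. Theorem \ref{main})
\begin{equation}\label{bounds}
\frac1p\,\max_{0\le r\le n}\frac{\tau_r}{r+1}\ \le\ \delta(X)\ \le\
\frac{p-1}{2p}\,\max_{0\le r\le n}\tau_r.
\end{equation}
For every $p$, each of the two bounds is attained by a variety with
$d_1<0$.

The main point is the lower bound. A quotient of $\Omega^1_X$ of
negative degree will often define a foliation, whose first integrals
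destabilize $F_*\sO_X$. A quotient $Q$ of $F^{e*}\Omega^1_X$ defines
no foliation on $X$. However, $F^e_*Q$ is a quotient of
$W\otimes\Omega^1_X$ for $W=F^e_*\sO_X$, so the first order jets of
$W$ give an extension
$$0\to F^e_*Q\to J\to W\to0$$
which splits after applying $F_*$. We show that this splitting
destabilizes the direct image of one of the Harder-Narasimhan factors
of $J$. The upper bound is obtained from the canonical filtration of
\cite{JRXY} and \cite{S1}, which we refine on the flag bundle of
$\Omega^1_X$.

For stability, $d_1>0$ is sufficient and $d_1\ge0$ is necessary. In
view of elliptic curves, one expects that $F_*$ preserves stability
if and only if $d_1>0$. Our second result is that this holds for
surfaces (Theorem \ref{surfaces}) and fails for threefolds in every
odd characteristic (Theorem \ref{threefolds}). The condition $d_1>0$
is instead equivalent to a stronger property: for $W$ semistable,
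$F_*W$ is semistable and all its saturated subsheaves of the same
slope are direct images. We do not classify the varieties with $n\ge3$
and $d_1=0$ on which stability is preserved. The same threefolds show
that $d_1$ cannot be replaced by $\mu_{\min}(\Omega^1_X)$ in the
criterion for semistability.

The proof in \cite{S1} was guided by an analogy between $F$ and
\'etale covers. In the last section we give a criterion which covers
both: for a finite surjective morphism $f:Y\to X$ of smooth
projective varieties, $f_*$ preserves semistability if and only if
$L_{\min}(f_*\sO_Y)\ge0$.

\section{Degrees on flag bundles}

We use the absolute Frobenius $F:X\to X$, which differs from the
relative one by an isomorphism of schemes. Let $K=k(X)$. For a
coherent sheaf $W$, let $W_K$ be its generic fibre,
$\deg W=c_1(W)\cdot H^{n-1}$ and $\mu(W)=\deg W/\rk W$. We allow $H$
to be an ample $\mathbb Q$-divisor. Closed subsets of codimension at
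least two do not affect slopes, and we remove them when convenient.
By \cite[Lemma 4.2]{S2} and by duality for $F$,
\begin{equation}\label{slope}
p\,\mu(F_*W)=\mu(W)+\frac{p-1}{2}\deg\Omega^1_X,\qquad
(F_*W)^\vee\cong F_*(W^\vee\otimes\omega_X^{1-p}).
\end{equation}

A torsion free sheaf is \emph{strongly semistable} if all its
Frobenius pull-backs are semistable. We need two known theorems. A
tensor product of strongly semistable sheaves is, modulo torsion,
strongly semistable (\cite[Theorem 3.23]{RR}, \cite[Theorem 6.1]{L}).
For any torsion free $V$ and $e\gg0$, the Harder-Narasimhan factors
of $F^{e*}V$ are strongly semistable (\cite[Theorem 2.7]{L}).

\begin{defn}
Let $V$ be torsion free of rank $m$. Its \emph{strong slopes}
$d_1(V)\le\cdots\le d_m(V)$ are the numbers $p^{-e}\mu(G)$, each
repeated $\rk G$ times, where $e\gg0$ and $G$ runs over the
Harder-Narasimhan factors of $F^{e*}V$.
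\end{defn}

By the two theorems, the strong slopes of $V\otimes V'$ are the sums
$d_i(V)+d_j(V')$.

Let $V$ be a vector bundle of rank $m$ and $q:\Fl(V)\to X$ its bundle
of complete flags. Let $0=S_0\subset S_1\subset\cdots\subset S_m=q^*V$
be the tautological flag and $L_i=S_i/S_{i-1}$. For
$\nu\in\mathbb Z^m$, write $L^\nu=\bigotimes L_i^{\nu_i}$ and
$d(\nu)=\sum\nu_id_i(V)$. Every line bundle on $\Fl(V)$ has the form
$q^*N\otimes L^\nu$, the only relation being
$q^*\det V=L^{(1,\ldots,1)}$. Since $\sum d_i(V)=\deg V$, we can
define
\begin{equation}\label{degree}
\deg(q^*N\otimes L^\nu)=\deg N+d(\nu).
\end{equation}
The degree of a coherent sheaf on $\Fl(V)$ is the degree of its
determinant, and slopes are defined accordingly. Note that the
subbundle $L_1$ receives the \emph{smallest} strong slope.

\begin{lem}\label{effective}
Effective divisors, and hence torsion sheaves, on $\Fl(V)$ have
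non-negative degree.
\end{lem}

\begin{proof}
A nonzero section of $q^*N\otimes L^\nu$ gives a nonzero map
$N^{-1}\to q_*L^\nu$. So it suffices to show
$\mu_{\max}(q_*L^\nu)\le d(\nu)$. The bundle $q_*L^\nu$ is associated
to $V$ through the ${\rm GL}(m)$-module $M$ of sections of $L^\nu$ on
the flag variety. As $M\ne0$, we have $\nu_1\le\cdots\le\nu_m$, and
the weights of $M$ lie in the convex hull of the permutations of
$\nu$ (cf. \cite[II.2]{J}). By the rearrangement inequality,
$d(\lambda)\le d(\nu)$ for every weight $\lambda$ of $M$.

Take $e\gg0$. Outside codimension two, the Harder-Narasimhan
filtration of $F^{e*}V$ reduces its structure group to a parabolic
subgroup, with Levi quotient $\prod{\rm GL}(m_j)$. A composition
series of $M$ under this subgroup gives a filtration of
$F^{e*}q_*L^\nu$. Its factors are associated to the Harder-Narasimhan
factors of $F^{e*}V$ through simple $\prod{\rm GL}(m_j)$-modules. Up
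to a twist by determinants, such a module is a subquotient of some
$\bigotimes_j(k^{m_j})^{\otimes s_j}$. The bundle associated to this
tensor product is semistable. The bundles associated to its nonzero
subquotients all have the same slope, because the centre acts by a
single character, so they are semistable too. Hence $F^{e*}q_*L^\nu$
is filtered by semistable bundles of slopes $p^ed(\lambda)$, with
$\lambda$ among the weights of $M$. The lemma follows.
\end{proof}

The next proof adapts the descent argument of Mehta and Ramanathan
\cite[Theorem 2.1]{MR} to the fibres of $q$.

\begin{lem}\label{pullback}
Let $W$ be torsion free on $X$. Then $\mu(G)\le\mu_{\max}(W)$ for
every nonzero subsheaf $G\subset q^*W$.
\end{lem}

\begin{proof}
Since $W$ embeds in a direct sum of line bundles, Lemma
\ref{effective} shows that the slopes of subsheaves of $q^*W$ are
bounded above. They also have bounded denominators. We may therefore
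assume that $G$ is saturated, of maximal slope, and of maximal rank
for this slope. Then torsion free quotients of $G$ have slope
$\ge\mu(G)$, while nonzero subsheaves of $q^*W/G$ have slope
$<\mu(G)$. Thus
\begin{equation}\label{vanishing}
{\rm Hom}(L\otimes G,\,q^*W/G)=0
\quad\text{for line bundles $L$ with $\deg L\ge0$.}
\end{equation}

Write the function field of $\Fl(V)$ as a rational function field
$K(t_1,\ldots,t_b)$, and let $K_s=K(t_1^{p^s},\ldots,t_b^{p^s})$. We
have $\bigcap_sK_s=K$. Suppose that the generic fibre of $G$ is not
defined over $K$. Then it is defined over $K_s$ but not over
$K_{s+1}$ for some $s\ge0$. The field $K_s$ is the function field of
$q_s:\Fl(F^{s*}V)\to X$. The relative Frobenius
$\phi:\Fl(V)\to\Fl(F^{s*}V)$ is flat, so $G=\phi^*G_s$ for a
saturated subsheaf $G_s\subset q_s^*W$. Differentiation along the
fibres of $q_s$ gives a linear map
$$T_{\Fl(F^{s*}V)/X}\otimes G_s\to q_s^*W/G_s.$$
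It is nonzero, since otherwise the generic fibre of $G_s$ would
descend to $K_{s+1}$ (cf. \cite[Theorem 5.1]{K}). Its pull-back by
$\phi$ is then nonzero. But $\phi^*T_{\Fl(F^{s*}V)/X}$ is filtered by
the line bundles $(L_j\otimes L_i^{-1})^{p^s}$, $i<j$, which have
non-negative degree. This contradicts \eqref{vanishing}. Hence
$G=q^*W'$ for some $W'\subset W$, and $\mu(G)=\mu(W')$.
\end{proof}

\begin{lem}\label{tensor}
Let $\sE$ be a semistable sheaf and $G$ a nonzero torsion free
quotient of $\sE\otimes V$. Then there are integers
$0\le r_i\le\rk\sE$ with $\sum r_i=\rk G$ and
$$\deg G\ge\mu(\sE)\rk G+\sum_{i=1}^mr_i\,d_i(V).$$
In particular, if $d_1(V)\ge0$, then $\mu(G)\ge\mu(\sE)$. If moreover
$\mu(G)=\mu(\sE)$, then $\rk G\le z\rk\sE$, where $z$ is the number
of $i$ with $d_i(V)=0$.
\end{lem}

\begin{proof}
Filter $q^*G$ by the images of $q^*\sE\otimes S_i$, and let $r_i$ be
the rank of the $i$-th factor. This factor is a quotient of
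$q^*\sE\otimes L_i$. By Lemma \ref{pullback}, its degree is at least
$r_i(\mu(\sE)+d_i(V))$.
\end{proof}

\section{The upper bound}

From now on $d_i=d_i(\Omega^1_X)$ and
$\tau=\max_r\tau_r=\sum_i\max(-d_i,0)$. In this section $q$ is the
flag bundle of $\Omega^1_X$.

Let $\bigoplus_\ell{\rm T}^\ell(\Omega^1_X)$ be the quotient of
$\Sym(\Omega^1_X)$ by the ideal generated by $p$-th powers of
$1$-forms. By \cite[Theorem 3.7]{S2} (see also \cite{S1}), $F^*F_*W$
has a canonical filtration
$$0=V_{n(p-1)+1}\subset\cdots\subset V_1\subset V_0=F^*F_*W,\qquad
V_\ell/V_{\ell+1}\cong W\otimes{\rm T}^\ell(\Omega^1_X),$$
where $V_0\to W$ is the adjunction map. The canonical connection
$\nabla$ sends $V_\ell$ to $V_{\ell-1}\otimes\Omega^1_X$. In a local
frame $y_1,\ldots,y_n$ of $\Omega^1_X$, the induced map on the
factors is, up to sign,
$w\otimes h\mapsto\sum_i w\otimes(\partial h/\partial y_i)\otimes y_i$.

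Let $0\ne\sE\subset F_*W$ and put
$$\sF_\ell=\frac{V_\ell\cap F^*\sE}{V_{\ell+1}\cap F^*\sE}
\subset W\otimes{\rm T}^\ell(\Omega^1_X).$$
Since $F^*\sE$ is $\nabla$-invariant, $\bigoplus\sF_\ell$ is closed
under all the $\partial/\partial y_i$. We now take leading monomials.
This device is used at the generic point of $X$ in \cite[\S4]{S2}; on
the flag bundle it makes sense globally.

Choose a local frame $y_1,\ldots,y_n$ of $q^*\Omega^1_X$ with
$y_i\in S_i$. Order the monomials $y^a$, $a\in\{0,\ldots,p-1\}^n$, of
degree $|a|=\ell$ lexicographically, with $y_n>\cdots>y_1$. The span
of the monomials $\le y^a$ does not depend on the frame. So
$q^*{\rm T}^\ell(\Omega^1_X)$ has a filtration by subbundles with
factors $L^a$. The factors of the induced filtration of $q^*\sF_\ell$
have the form $W_a\otimes L^a$ with $W_a\subset q^*W$. Put
$$r_a=\rk W_a,\qquad c_i=\sum_ar_a\Bigl(\frac{p-1}{2}-a_i\Bigr).$$

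\begin{lem}\label{monomials}
We have $0\le c_i\le\frac{p-1}{2}\rk\sE$, and $c_i=0$ if and only if
$r_a$ does not depend on $a_i$. Moreover,
\begin{equation}\label{identity}
p\rk(\sE)\bigl(\mu(F_*W)-\mu(\sE)\bigr)
=\sum_a\bigl(r_a\mu(W)-\deg W_a\bigr)+\sum_{i=1}^nc_id_i.
\end{equation}
\end{lem}

\begin{proof}
We have $\rk\sE=\sum r_a$ and
$p\deg\sE=\sum_a(\deg W_a+r_a\sum_i a_id_i)$. With \eqref{slope},
this gives \eqref{identity}. The upper bound for $c_i$ is clear.

Let $u$ be a local section of $q^*\sF_\ell$ with leading term
$w\otimes y^a$, where $a_i>0$. Then $\partial u/\partial y_i$ is a
section of $q^*\sF_{\ell-1}$ with leading term $a_iw\otimes y^a/y_i$,
and $a_i\ne0$ in $k$. Hence $r_a$ is non-increasing in $a_i$. Let
$a'$ be obtained from $a$ by replacing $a_i$ with $p-1-a_i$. Then
$$c_i=\sum_{a:\ a_i<(p-1)/2}\Bigl(\frac{p-1}{2}-a_i\Bigr)(r_a-r_{a'})\ge0.$$
If $c_i=0$, then $r_a=r_{a'}$ whenever $a_i=0$, so $r_a$ does not
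depend on $a_i$. The converse is clear.
\end{proof}

\begin{thm}\label{upper}
For any torsion free sheaf $W$ on $X$,
$$\mu_{\max}(F_*W)-\mu(F_*W)\le
\frac{\mu_{\max}(W)-\mu(W)}{p}+\frac{p-1}{2p}\,\tau.$$
Consequently, the instability ${\rm I}=\mu_{\max}-\mu_{\min}$
satisfies $p\,{\rm I}(F_*W)\le{\rm I}(W)+(p-1)\tau$.
\end{thm}

\begin{proof}
In \eqref{identity} we have $\deg W_a\le r_a\mu_{\max}(W)$ by Lemma
\ref{pullback}, and $\sum c_id_i\ge-\frac{p-1}{2}\tau\rk\sE$ by Lemma
\ref{monomials}. This proves the first inequality. For the second,
add the same inequality for $W^\vee\otimes\omega_X^{1-p}$ and use
\eqref{slope}.
\end{proof}

We shall need two cases of equality.

\begin{lem}\label{equality}
Let $W$ be semistable, and let $0\ne\sE\subset F_*W$ be saturated
with $\mu(\sE)=\mu(F_*W)$.
\begin{itemize}
\item[(i)] If $d_1>0$, then $\sE=F_*W'$ for a subsheaf $W'\subset W$.
\item[(ii)] If $d_1=0<d_2$ and $W$ is stable, then
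$\rk\sE=\frac jp\rk F_*W$ for an integer $j$.
\end{itemize}
\end{lem}

\begin{proof}
In both cases all terms on the right of \eqref{identity} are
non-negative, so they all vanish.

(i) Here $r_a$ is constant, so $\rk\sE=p^n\rk\sF_0$. By adjunction,
$\sE\subset F_*\sF_0$. We take for $W'$ the saturation of $\sF_0$.

(ii) Here $r_a=r(a_1)$ for a non-increasing function $r$, and
$\deg W_a=r_a\mu(W)$ for all $a$. We may assume $\sE\ne F_*W$. Let
$j$ be the least integer with $r(j)<\rk W$. It suffices to show
$r(j)=0$.

Let $G=(W\otimes{\rm T}^j(\Omega^1_X))/\sF_j$. The only $a$ with
$|a|=j$ and $r_a<\rk W$ is $(j,0,\ldots,0)$. As $d_1=0$, we get
$$\rk G=\rk W-r(j),\qquad\deg G=\mu(W)\rk G.$$
Now $G$ is a quotient of $W\otimes V$, where
$V=(\Omega^1_X)^{\otimes j}$ has one strong slope equal to zero and
all others positive. By Lemma \ref{tensor}, $G$ modulo torsion is
semistable of slope $\mu(W)$. Apply the same lemma to the image of
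the nonzero transposed map $G^\vee\otimes V\to W^\vee$. This image
has slope $\ge\mu(W^\vee)$. Since $W^\vee$ is stable, it has rank
$\rk W$ and slope exactly $\mu(W^\vee)$. The last assertion of Lemma
\ref{tensor} gives $\rk W\le\rk G$, that is, $r(j)=0$.
\end{proof}

\section{The lower bound and the criterion}

\begin{lem}\label{jets}
Let $Q$ be a torsion free quotient of $F^{e*}\Omega^1_X$ of rank
$r>0$, and let $W=F^e_*\sO_X$. Then there are an exact sequence
\begin{equation}\label{extension}
0\to F^e_*Q\to J\to W\to0
\end{equation}
and a direct summand $\sE\cong F_*W$ of $F_*J$ such that
\begin{gather}
\mu(\sE)-\mu(F_*J)=-\frac{\deg Q}{p^{e+1}(r+1)},\label{excess}\\
\rk(\sE\cap F_*J')\le\frac{\rk F_*J'}{r+1}
\quad\text{for every subsheaf $J'\subset J$.}\label{ranks}
\end{gather}
\end{lem}

\begin{proof}
The bundle of first order jets is an extension
$$0\to W\otimes\Omega^1_X\to J^1(W)\to W\to0.$$
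It has an additive section $\sigma:W\to J^1(W)$ with
\begin{equation}\label{leibniz}
\sigma(gw)=g\,\sigma(w)+w\otimes{\rm d}g.
\end{equation}
Define \eqref{extension} as the push-out along the surjection
$$W\otimes\Omega^1_X=F^e_*F^{e*}\Omega^1_X\surj F^e_*Q,$$
and denote the induced section $W\to J$ again by $\sigma$. By
\eqref{leibniz}, $\sigma$ is linear over $p$-th powers. So it splits
$F_*J\to F_*W$, and we let $\sE$ be its image. We have
$\rk J=(r+1)\rk W$, and \eqref{slope} gives
$\mu(F^e_*Q)=\mu(W)+p^{-e}\mu(Q)$. Hence
$$\mu(J)=\mu(W)+\frac{\deg Q}{p^e(r+1)},$$
and \eqref{excess} follows from \eqref{slope}.

The generic fibre of $F_*J$ is $J_K$, viewed as a vector space over
$K^p$, and $\sE_K=\sigma(W_K)$. Put $g_0=1$. Choose
$g_1,\ldots,g_r\in K$ such that the images $v_i$ of
$F^{e*}({\rm d}g_i)$ form a basis of $Q_K$. As additive groups,
$W_K=K$ and $(F^e_*Q)_K=Q_K$, and $w\otimes{\rm d}g_i$ maps to
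$wv_i$. By \eqref{leibniz}, $\sum_{i=0}^rg_i\sE_K$ contains all the
$wv_i$, hence all of $(F^e_*Q)_K$. It also maps onto $W_K$. Comparing
dimensions over $K^p$, we get
$$J_K=g_0\sE_K\oplus g_1\sE_K\oplus\cdots\oplus g_r\sE_K.$$
A $K$-subspace $J'_K$ therefore contains the direct sum
$\bigoplus_ig_i(\sE_K\cap J'_K)$. This proves \eqref{ranks}.
\end{proof}

\begin{thm}\label{main}
Let $X$ be any polarized smooth projective variety over $k$, and let
$d_1\le\cdots\le d_n$ be the strong slopes of $\Omega^1_X$.
\begin{itemize}
\item[(i)] With $\tau_r=-(d_1+\cdots+d_r)$, we have
$$\frac1p\,\max_{0\le r\le n}\frac{\tau_r}{r+1}\le\delta(X)\le
\frac{p-1}{2p}\,\max_{0\le r\le n}\tau_r.$$
\item[(ii)] $F_*$ preserves semistability if and only if $d_1\ge0$.
\item[(iii)] We have $d_1>0$ if and only if, for every semistable
$W$, the sheaf $F_*W$ is semistable and each of its saturated
subsheaves of the same slope is $F_*W'$ for some $W'\subset W$.
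\item[(iv)] $F_*$ preserves stability if $d_1>0$, and does not if
$d_1<0$.
\end{itemize}
\end{thm}

\begin{proof}
(i) The upper bound is Theorem \ref{upper}. On an interval where
$\tau_r$ is an affine function of $r$, the ratio $\tau_r/(r+1)$ is
monotone. So its maximum is attained at $r=0$, at $r=n$, or at some
$r$ with $d_r<d_{r+1}$. There is nothing to prove for $r=0$. In the
other cases, the Harder-Narasimhan filtration of $F^{e*}\Omega^1_X$
for $e\gg0$ gives a torsion free quotient $Q$ of rank $r$ and degree
$-p^e\tau_r$.

Take $J$ and $\sE$ as in Lemma \ref{jets}, and let
$0=J_0\subset\cdots\subset J_s=J$ be the Harder-Narasimhan
filtration. Put
$$\mu_i=\mu(F_*(J_i/J_{i-1})),\qquad b_i=\rk F_*J_i,\qquad
e_i=\rk(\sE\cap F_*J_i).$$
By \eqref{slope}, $\mu_1>\cdots>\mu_s$. By \eqref{ranks},
$e_i\le b_i/(r+1)$, and equality holds for $i=s$. The $i$-th factor
of the filtration $\sE\cap F_*J_i$ is a subsheaf of
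$F_*(J_i/J_{i-1})$, and $J_i/J_{i-1}$ is semistable. Therefore
\begin{align*}
\deg\sE-\delta(X)\rk\sE&\le\sum_{i=1}^s(e_i-e_{i-1})\mu_i
=e_s\mu_s+\sum_{i<s}e_i(\mu_i-\mu_{i+1})\\
&\le\frac1{r+1}\Bigl(b_s\mu_s+\sum_{i<s}b_i(\mu_i-\mu_{i+1})\Bigr)
=\frac{\deg F_*J}{r+1}.
\end{align*}
Dividing by $\rk\sE$ and using \eqref{excess}, we obtain
$$\delta(X)\ge\mu(\sE)-\mu(F_*J)=\frac{\tau_r}{p(r+1)}.$$

(ii) By (i), $\delta(X)=0$ if and only if $d_1\ge0$.

(iii) If $d_1>0$, apply (ii) and Lemma \ref{equality} (i).
Conversely, assume the stated property. Then $d_1\ge0$ by (ii).
Suppose $d_1=0$. Then some $F^{e*}\Omega^1_X$ has a nonzero
semistable quotient $Q$ of degree zero. The two ends of
\eqref{extension} are semistable of the same slope, so $J$ is
semistable. The direct summand $\sE\subset F_*J$ has slope
$\mu(F_*J)$ by \eqref{excess}. It is not of the form $F_*J'$ by
\eqref{ranks}, a contradiction.

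(iv) The first assertion follows from (iii). If $F_*$ preserves
stability, then Jordan-H\"older filtrations show that it preserves
semistability. So the second assertion follows from (ii).
\end{proof}

\section{The case of surfaces}

We say that \emph{the positive part of $\Omega^1_X$ is defined on
$X$} if there is a saturated subsheaf $\Omega^+\subset\Omega^1_X$
such that all strong slopes of $\Omega^+$ are positive and all those
of $\Omega^1_X/\Omega^+$ are non-positive. We allow $\Omega^+=0$ and
$\Omega^+=\Omega^1_X$. In this situation the classical correspondence
between foliations and inseparable morphisms \cite{E} applies, in any
dimension.

\begin{lem}\label{foliation}
Assume that the positive part of $\Omega^1_X$ is defined on $X$. Then
$\delta(X)=\frac{p-1}{2p}\tau$. If moreover $d_1\le0$, then
$F_*\sO_X$ is not stable.
\end{lem}

\begin{proof}
Let $P=(\Omega^1_X/\Omega^+)^\vee\subset T_X$ and $r=\rk P$. Then
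$\deg P=\tau$. The strong slopes of $P$ are non-negative and those of
$T_X/P$ are negative. So the linear map $P\otimes P\to T_X/P$ given
by the bracket vanishes, and then so does the linear map
$F^*P\to T_X/P$ given by $p$-th powers. Thus $P$ is a $p$-closed
foliation.

Let $\sE\subset F_*\sO_X$ be the sheaf of functions killed by $P$. At
a point where $P$ is a subbundle, there are formal coordinates in
which $P$ is spanned by
$\partial/\partial x_1,\ldots,\partial/\partial x_r$ (cf. \cite{E}).
There $\sE$ is generated, as an algebra over the $p$-th powers, by
$x_{r+1},\ldots,x_n$. Hence, outside codimension two, the sheaves
$\sF_\ell$ of Section 3 are the truncated symmetric powers
${\rm T}^\ell(\Omega^+)$. This gives $\rk\sE=p^{n-r}$ and
$p\,\mu(\sE)=\frac{p-1}{2}\deg\Omega^+$. By \eqref{slope},
$$\mu(\sE)-\mu(F_*\sO_X)=\frac{p-1}{2p}\,\tau\ge0.$$
The first assertion now follows from Theorem \ref{upper}. If
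$d_1\le0$, then $r>0$, which gives the second.
\end{proof}

\begin{thm}\label{surfaces}
Let $X$ be a surface. Then
$$\delta(X)=\frac{p-1}{2p}\,\max\{\deg P\mid 0\subseteq P\subseteq T_X\}.$$
In particular, $F_*$ preserves semistability if and only if
$\mu_{\min}(\Omega^1_X)\ge0$. Moreover, the following are equivalent:
$F_*$ preserves stability; $F_*\sO_X$ is stable; $d_1>0$;
$\mu_{\min}(\Omega^1_X)>0$.
\end{thm}

\begin{proof}
If $\Omega^1_X$ is strongly semistable, or is not semistable, then
its Harder-Narasimhan factors are strongly semistable. In these cases
$d_1,d_2$ are its ordinary Harder-Narasimhan slopes.

Otherwise, let $e\ge1$ be minimal such that $F^{e*}\Omega^1_X$ is not
semistable. Its maximal destabilizing subsheaf $N$ and the quotient
$N'$ have rank one, and degrees $p^ed_2>p^ed_1$. By minimality of $e$
and \cite[Theorem 5.1]{K}, the canonical connection induces a nonzero
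map $N\to N'\otimes\Omega^1_X$. Since $\Omega^1_X$ is semistable,
$$p^e(d_2-d_1)\le\mu(\Omega^1_X)=d_1+\tfrac12(d_2-d_1).$$
So in this case $\mu_{\min}(\Omega^1_X)\ge d_1>0$.

In all cases, the positive part of $\Omega^1_X$ is defined on $X$,
the numbers $d_1$ and $\mu_{\min}(\Omega^1_X)$ have the same sign,
and $\tau=\max\deg P$. Apply Lemma \ref{foliation} and Theorem
\ref{main}.
\end{proof}

\section{The case of threefolds}

In this section $p$ is odd and $R=F_*\sO_X$. We construct a threefold
on which the positive part of $\Omega^1_X$ is not defined, and where
the conclusions of Lemma \ref{foliation} fail. The following lemma
isolates the property that we need.

\begin{lem}\label{two}
Let $\epsilon\ge0$. Assume that $d_1=-\epsilon$ and $d_2>0$, and that
$$d_1(R)=-\epsilon/p,\qquad d_2(R)=0,\qquad d_3(R)>0.$$
Then $\delta(X)=\frac{\epsilon}{2p}$. If $\epsilon=0$, then $F_*$
preserves stability.
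\end{lem}

\begin{proof}
Let $W$ be semistable, and let $\sE\subset F_*W$ be a nonzero
saturated subsheaf of maximal slope. It is semistable. The image $G$
of the multiplication $\sE\otimes R\to F_*W$ contains $\sE$, and
equals $F_*W'$ for some $W'\subset W$. In particular,
$\mu(G)\le\mu(F_*W)$. Lemma \ref{tensor}, applied to $G$ and to
$G/\sE$, gives
\begin{align*}
\deg G&\ge\mu(\sE)\rk G-\frac\epsilon p\rk\sE,\\
\deg G=\deg\sE+\deg(G/\sE)&\ge\mu(\sE)\rk G-\frac\epsilon p\,(\rk G-\rk\sE).
\end{align*}
Adding these, we get $\mu(\sE)\le\mu(G)+\frac{\epsilon}{2p}$. So
$\delta(X)\le\frac{\epsilon}{2p}$, and equality holds by Theorem
\ref{main} (i).

Now let $\epsilon=0$ and let $W$ be stable. Suppose that
$0\ne\sE\subsetneq F_*W$ is saturated of slope $\mu(F_*W)$. With $G$
and $W'$ as above, we have $\mu(G)=\mu(F_*W)$, so $W'$ has full rank.
Exactly two strong slopes of $R$ vanish, so Lemma \ref{tensor} gives
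$\rk F_*W\le2\rk\sE$. The same argument applies to
$(F_*W/\sE)^\vee\subset F_*(W^\vee\otimes\omega_X^{1-p})$ and gives
$\rk F_*W\le2\rk(F_*W/\sE)$. Hence $\rk\sE=\frac12\rk F_*W$. As $p$
is odd, this contradicts Lemma \ref{equality} (ii).
\end{proof}

We first write down an algebra with only two non-positive slopes. It
is suggested by the obstructed $(0,-2)$-curves of Reid \cite{R}. Let
$C$ be a smooth projective curve of genus at least two and
$B=C\times\mathbb P^1$. Let $A_1$ and $A_2$ be the pull-backs of line
bundles of degree one on $C$ and $\mathbb P^1$. Put
$$\Lambda=A_1\otimes A_2^{-1},\qquad N=A_1^2\oplus A_1^2.$$
Two sections of $A_2^2$ without common zeros define a subbundle
$\iota:\Lambda^2\to N$. Let $\sA$ be the quotient of
$\Sym(\Lambda\oplus N)$ by the relations $x^2=\iota(x\otimes x)$ for
$x\in\Lambda$, and $v^p=0$ for $v\in\Lambda\oplus N$. Locally,
$$\sA=\sO_B[x,y]/(x^p,y^p),$$
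where $x$ generates $\Lambda$ and $y\in N$ lifts a generator of
$N/\Lambda^2$. The augmentation ideal $\mathfrak m=(x,y)$ contains
the ideal $\mathfrak n=(x^2,y)$ generated by $N$. We have
$$\sA=\sO_B\oplus\mathfrak m,\qquad
\mathfrak m/\mathfrak n=\Lambda,\qquad
\mathfrak m^2\subset\mathfrak n.$$
Moreover, $\mathfrak n$ is a quotient of a finite direct sum of line
bundles
\begin{equation}\label{generators}
\Lambda^i\otimes A_1^{2j},\qquad i\in\{0,1\},\quad j\ge1.
\end{equation}

Next we realize $\sA$ on a threefold, by the method of Godeaux and
Serre \cite{Se} applied to an infinitesimal group scheme over $B$.

\begin{lem}\label{realization}
There are a normal projective threefold $X_0$, a smooth projective
threefold $Y$, a finite flat morphism $X_0\to Y$ of degree $p^2$ with
$\sO_{X_0}^p\subset\sO_Y$, and a surjective morphism $Y\to B$, with
the following properties. Let $\beta:X_0\to B$ be the composite.
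\begin{itemize}
\item[(i)] The induced morphism $X_0\to C$ is separable.
\item[(ii)] Let $\sB=\sO_{X_0}\otimes_{\sO_Y}\sO_{X_0}$, viewed as an
algebra over the first factor and augmented by multiplication. Then
$F^*\sB\cong F^*\beta^*\sA$ as augmented algebras.
\end{itemize}
\end{lem}

\begin{proof}
The restricted Lie algebra $\mathfrak g={\rm Der}_{\sO_B}(\sA)$ is
locally free. The derivations preserving $\mathfrak m$ form a
restricted subalgebra $\mathfrak g_0$, which is a subbundle of corank
two. Let $\Gamma_0\subset\Gamma$ be the corresponding finite locally
free group schemes of height one over $B$
(\cite[Exp. VII$_{\rm A}$, \S7]{SGA}). The group $\Gamma$ acts on
$\sA$ and on $Z=\Spec\sA$, and $\Gamma_0$ fixes the section defined
by $\mathfrak m$. On each geometric fibre, the orbit map
$\Gamma/\Gamma_0\to Z$ is a map of local schemes of length $p^2$
which is bijective on tangent spaces. So it is an isomorphism.

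Let $\mathbb P\to B$ be the bundle of lines in $\sA^{\oplus m}$, with
$m=p^2+3$. Let $U\subset\mathbb P$ be the open set of points
$[a_1,\ldots,a_m]$ such that the $a_i$ span the fibre of $\sA$. Its
complement has codimension four. A derivation fixing such a point
acts as a scalar on the fibre of $\sA$, and is zero because it kills
$1$. Hence $\Gamma$ acts freely on $U$. The quotients $U/\Gamma_0$
and $U/\Gamma$ are smooth, since $U$ is smooth and faithfully flat
over them. The map $f:U/\Gamma_0\to U/\Gamma$ is finite and flat, and
\begin{equation}\label{torsor}
U\times_{U/\Gamma}U/\Gamma_0\cong U\times_B\Gamma/\Gamma_0\cong U\times_BZ.
\end{equation}
Here the graph of $U\to U/\Gamma_0$ corresponds to the section
defined by $\mathfrak m$. In particular, $f$ has degree $p^2$, and
its differential has a kernel of dimension two everywhere. Since
$\Gamma$ has height one, $\sO_U^p\subset\sO_{U/\Gamma}$.

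The quotient $\mathbb P/\Gamma$ is finite over the Frobenius twist of
$\mathbb P$ relative to $B$, so it is projective. Let $c+3$ be its
dimension. Embed it in a projective space, and let $Y$ be its
intersection with $c$ general hyperplanes. By Bertini's theorem, $Y$
is a smooth irreducible threefold contained in $U/\Gamma$. It meets
every fibre over $B$, as the fibres have codimension two. Put
$X_0=f^{-1}(Y)$.

Consider the irreducible variety of pairs consisting of a point
$u\in U/\Gamma_0$ and $c$ linear forms vanishing at $f(u)$. For fixed
$u$, the differentials of these forms at $u$ run over all $c$-tuples
in a vector space of dimension $c+1$. They are linearly dependent on
a locus of codimension two. So for general hyperplanes the singular
locus of $X_0$ has dimension at most one. Being a local complete
intersection homeomorphic to $Y$, the scheme $X_0$ is then a normal
variety. If $t$ is a local coordinate on $C$, then ${\rm d}t$ is
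nonzero at $u$, because $U\to C$ is smooth. It does not lie in the
span of a general $c$-tuple as above. This proves (i).

Finally, the absolute Frobenius of $U/\Gamma_0$ factors through
$U\to U/\Gamma_0$. Pulling back \eqref{torsor} and restricting to
$X_0$ gives (ii).
\end{proof}

\begin{thm}\label{threefolds}
For every odd $p$ there is a smooth projective threefold $X$ over $k$
with the following property. For every sufficiently small rational
$\epsilon\ge0$, there is an ample $\mathbb Q$-divisor $H_\epsilon$
for which
$$d_1=-\epsilon,\qquad d_2>0,\qquad\mu_{\min}(\Omega^1_X)>0,\qquad
\delta(X)=\frac{\epsilon}{2p}.$$
For $\epsilon=0$, $F_*$ preserves stability although $d_1=0$. For
$\epsilon>0$, $F_*$ does not preserve semistability, and the lower
bound in \eqref{bounds} is attained.
\end{thm}

\begin{proof}
Take $X_0$ as in Lemma \ref{realization}, and omit $\beta^*$ from the
notation. We have $A_1^2\equiv A_2^2\equiv0$ as cycle classes, and
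$A_1\cdot A_2\cdot D'>0$ for an ample divisor $D'$ on $X_0$. Since
$$\Lambda\cdot(D'+aA_1+bA_2)^2=\Lambda\cdot D'^2+2(b-a)\,A_1\cdot A_2\cdot D',$$
we can choose rational $a,b>0$ such that the ample
$\mathbb Q$-divisor $D=D'+aA_1+bA_2$ satisfies $\Lambda\cdot D^2=0$.
The line bundles \eqref{generators} and $\omega_C$ then have positive
$D$-degree.

By \cite{CP}, there is a projective resolution $\pi:X\to X_0$ which
is an isomorphism over the smooth locus $X^\circ$ of $X_0$. Write
$$F^*R=\sO_X\otimes_{\sO_X^p}\sO_X=\sO_X\oplus\sI,$$
where $\sI$ is the kernel of multiplication, so that
$\sI/\sI^2=\Omega^1_X$. On $X^\circ$, the surjection $F^*R\to\sB$ and
Lemma \ref{realization} (ii) give surjections
$$F^*\sI\surj F^*\mathfrak m\surj\Lambda^p.$$
Let $\sN\subset F^*\sI$ be the saturated subsheaf on $X$ which
extends the kernel of the composite, and let $Q=F^*\sI/\sN$. Then
$c_1(Q)-p\,\pi^*\Lambda$ is $\pi$-exceptional. Since
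$\mathfrak m^2\subset\mathfrak n$, we have $F^*\sI^2\subset\sN$, so
$Q$ is also a quotient of $F^*\Omega^1_X$.

We claim that $\sN$ has a filtration with torsion free factors $N_i$
of rank one such that
\begin{equation}\label{positive}
c_1(N_i)\cdot(\pi^*D)^2>0\quad\text{for all $i$.}
\end{equation}
A saturated filtration on $X^\circ$ extends to $X$, and exceptional
divisors do not contribute to \eqref{positive}. So we may work on
$X^\circ$. Let $\sJ\subset F^*R$ be the ideal generated locally by
$1\otimes t-t\otimes1$, where $t$ is a local coordinate on $C$. It
does not depend on $t$. We have $\sJ^p=0$, and $\sJ^l/\sJ^{l+1}$ is a
quotient of $\omega_C^l\otimes(F^*R/\sJ)$. Since $[k(Y):K^p]=p$,
Lemma \ref{realization} (i) gives $k(Y)=K^p(t)$. Thus
$F^*R/\sJ\to\sB$ is surjective with torsion kernel. Modulo torsion,
the factors of
$$\sN\supset F^*\sJ\supset F^*\sJ^2\supset\cdots\supset F^*\sJ^p=0$$
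are therefore quotients of $F^*\mathfrak n$ and of
$F^*(\omega_C^l\otimes\sA)$, $1\le l<p$. By \eqref{generators} and
$\sA=\sO_B\oplus\Lambda\oplus\mathfrak n$, these are quotients of
direct sums of line bundles of positive $D$-degree. Refine the
filtration by the images of partial sums, saturate, and omit
repetitions. Each resulting factor has rank one and contains one of
these line bundles. This proves the claim.

Fix an ample divisor $H'$ on $X$ and put
$$H(\eta,s)=\pi^*(D+sA_1)+\eta H'.$$
For small rational $\eta>0$ and $|s|$ this is ample. By
\eqref{positive}, all $N_i$ then have degree at least a constant
$\gamma>0$, independent of $\eta$ and $s$. Since $A_1^2\equiv0$,
$$c_1(Q)\cdot H(\eta,s)^2=u(\eta)+s\,v(\eta)$$
for polynomials $u,v$ with rational coefficients. We have $u(0)=0$
and $v(0)=-2p\,A_1\cdot A_2\cdot D\ne0$. So for small rational
$\eta>0$ and $\epsilon\ge0$, there is a small rational $s$ for which
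$\deg Q=-p\epsilon$. Let $H_\epsilon$ be the corresponding
polarization.

For $H_\epsilon$, all strong slopes of $\sN$ and of its torsion free
quotients are at least $\gamma$. The kernel of $F^*\Omega^1_X\to Q$
is such a quotient, so $d_1=-\epsilon$ and $d_2>0$. The bundle
$F^{2*}R$ is an extension of $\sO_X\oplus Q$ by $\sN$, so
$d_1(R)=-\epsilon/p$, $d_2(R)=0$ and $d_3(R)>0$. Lemma \ref{two} now
gives all assertions except the one about $\mu_{\min}(\Omega^1_X)$.

Let $G$ be a nonzero torsion free quotient of $\Omega^1_X$. Suppose
that $\sN\to F^*G$ is zero. Then $F^*G=Q$, so the positive part of
$\Omega^1_X$ for $H_0$ is defined on $X$. By Lemma \ref{foliation},
$F_*\sO_X$ is not $H_0$-stable, contrary to what we have just proved.
Hence $\sN$ has nonzero image in $F^*G$, and the cokernel is a
quotient of $Q$. This gives $\deg F^*G\ge\gamma-p\epsilon$, which is
positive for small $\epsilon$.
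\end{proof}

For $p=2$, the two bounds in \eqref{bounds} coincide on
$\mathbb P^1$. With Theorems \ref{surfaces} and \ref{threefolds},
this shows that both bounds are attained, with $d_1<0$, in every
characteristic.

\section{Generalization to finite morphisms}

Let $f:Y\to X$ be a finite surjective morphism of smooth projective
varieties, with $Y$ polarized by $f^*H$. Then $R=f_*\sO_Y$ is a
vector bundle, and for torsion free $W$ on $Y$ we have
\begin{equation}\label{slopef}
\mu(f_*W)=\frac{\mu(W)}{\deg f}+\mu(R).
\end{equation}
For separable maps of curves, $R$ is semistable if and only if $f$ is
\'etale (cf. \cite[\S2]{BP}). The next theorem needs no separability.

\begin{thm}\label{finite}
The functor $f_*$ preserves semistability if and only if
$d_1(f_*\sO_Y)\ge0$.
\end{thm}

\begin{proof}
Assume $d_1(R)\ge0$. Let $W$ be semistable and $\sE\subset f_*W$ the
maximal destabilizing subsheaf. The image of $\sE\otimes R\to f_*W$
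is $f_*W'$ for some $W'\subset W$. Lemma \ref{tensor} and
\eqref{slopef} give $\mu(\sE)\le\mu(f_*W')\le\mu(f_*W)$.

Conversely, assume that $f_*$ preserves semistability. By
\eqref{slopef}, it preserves Harder-Narasimhan filtrations. Let $\sE$
be semistable on $X$. In the Harder-Narasimhan filtration of
$\sE\otimes R=f_*f^*\sE$, the part with slopes $\ge\mu(\sE)$ is then
an $R$-submodule. It contains $\sE\otimes1$, so it is the whole
sheaf. Thus
\begin{equation}\label{minimal}
\mu_{\min}(\sE\otimes R)\ge\mu(\sE)\quad\text{for all semistable $\sE$.}
\end{equation}

Let $Q$ be a torsion free quotient of $F^{e*}R$ of rank $r>0$. We
must show $\mu(Q)\ge0$. Put $E=F^e_*\sO_X$ and $G=F^e_*Q$, so that
$G$ is a quotient of $E\otimes R$. Let
$0=E_0\subset\cdots\subset E_s=E$ be the Harder-Narasimhan
filtration, with slopes $\mu_1>\cdots>\mu_s$. Let $G_i\subset G$ be
the image of $E_i\otimes R$. Choose $v_1,\ldots,v_r\in R_K$ whose
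pull-backs map to a basis of $Q_K$. Then
$\bigoplus_jE_K\otimes v_j\to G_K$ is bijective. So
$\rk G_i\ge r\rk E_i$, with equality for $i=s$. Since $G_i/G_{i-1}$
is a quotient of $(E_i/E_{i-1})\otimes R$, \eqref{minimal} gives
\begin{align*}
\deg G&\ge\sum_{i=1}^s(\rk G_i-\rk G_{i-1})\mu_i\\
&=\mu_s\rk G+\sum_{i<s}(\mu_i-\mu_{i+1})\rk G_i\ \ge\ r\deg E.
\end{align*}
By \eqref{slope}, $p^{-e}\mu(Q)=\mu(G)-\mu(E)\ge0$.
\end{proof}

\end{document}
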